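\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathsf A}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\G}{\mathscr G}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\vv}{\vec v}
\newcommand{\nn}{\vec n}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
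\DeclareMathOperator{\sgn}{sgn}

\title[Hele-Shaw flow from PKS without energy convergence]{Hele-Shaw flow with surface tension and kinetic undercooling from a fully parabolic Patlak-Keller-Segel system, without energy convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozowski derived Hele-Shaw flow with surface tension and kinetic undercooling from the parabolic-parabolic Patlak-Keller-Segel system under an energy convergence hypothesis. We determine what happens without this hypothesis. In every dimension and for all times, solutions of bounded energy converge along subsequences to varifold solutions. For nonlinearities with nondegenerate wells, including all admissible power laws, these satisfy weak-strong uniqueness. If the initial data and their energies converge, the hypothesis then holds, with an algebraic rate, for as long as the limit problem has a classical solution.

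The restriction on time cannot be removed. We construct smooth coefficients and smooth, optimally prepared data for which a hidden interface forms in finite time, after which both the hypothesis and the $BV$ formulation of the limit problem fail.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The large population limit}
We study the \emph{parabolic-parabolic Patlak-Keller-Segel (PKS) system}
\begin{equation}\tag{$P_\e$}\label{Pe}
\left\{\begin{aligned}
&\alpha\,\partial_t\rho=\e^{-1}\dv\big(\rho\nabla(f'(\rho)-\phi)\big),\\
&\e\,\partial_t\phi-\e\dv(\A(x)\nabla\phi)=\e^{-1}\big(\rho-\sfc(x)g'(\phi)\big)
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^d$, $d\ge2$, with no-flux boundary conditions and $\alpha>0$. Here $\rho$ is a probability density of organisms and $\phi$ is the concentration of a chemical that attracts them. The model nonlinearities are
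\begin{equation}\label{power}
f(u)=\frac{u^m}{m-1},\qquad g(v)=\frac{|v|^q}{q},\qquad q\ge2,\quad m>\frac q{q-1}.
\end{equation}
The limit $\e\to0^+$ describes a large population seen from far away. Rozowski \cite{R} proved that the phases separate in this limit: $\rho\to\rho_+\chi_{E(t)}$, where $E(t)$ lies in the set $\Omega_0$ on which $\sfc$ is minimal. Away from $\partial\Omega_0\cap\Omega$, the expected law of motion is \emph{Hele-Shaw flow with surface tension and kinetic undercooling}:
\begin{equation}\tag{$P_0$}\label{P0}
\left\{\begin{aligned}
&\dv\vv=0,\quad \alpha\rho_+\vv=-\nabla p&&\text{in }E(t),\\
&V=\vv\cdot\nu,\quad p=\sigma\big(\kappa_\A+V/|\nu|_\A\big)&&\text{on }\partial E(t)\cap\Omega,\\
&\vv\cdot\nn=0&&\text{on }\partial E(t)\cap\partial\Omega,\\
&\A\nu\cdot\nn=0&&\text{where the free boundary meets }\partial\Omega.
\end{aligned}\right.
\end{equation}
We write $\nu$ and $\nn$ for the outer unit normals of $E(t)$ and $\Omega$, $V$ for the normal velocity, and $|\nu|_\A^2=\nu\cdot\A\nu$. The curvature $\kappa_\A$ is the first variation of $\Per_\A(E)=\int_{\partial^*E\cap\Omega}|\nu|_\A\,d\cH^{d-1}$, and $\sigma>0$ is a constant.

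\subsection{The energy convergence hypothesis}
The main theorem of \cite{R} derives a $BV$ formulation of \eqref{P0} \emph{provided} the time-integrated energies of \eqref{Pe} converge to $\sigma\int_0^T\Per_\A(E(t))\,dt$. This is an assumption on the unknown solutions. We prove three results about it.
\begin{enumerate}
\item Without the hypothesis, the limit is a varifold solution of \eqref{P0} for all times. It is a $BV$ solution when the hypothesis holds (Theorem \ref{T1}).
\item Varifold solutions satisfy weak-strong uniqueness. If the initial data and energies converge, the hypothesis is true for as long as a classical solution exists (Theorem \ref{T2}).
\item After that time the hypothesis can fail, and so can the conclusion drawn from it in \cite{R} (Theorem \ref{T3}).
\end{enumerate}

Both difficulties come from the degeneracy of the mobility $\rho$. First, the pressure must be shown to vanish outside $E(t)$. The weak formulation in \cite{R} does not contain this information, and it has no uniqueness. For example, when $\A=I$ a spherical shell at rest satisfies it, with different constant pressures in the shell, the hole and the exterior. Under \eqref{P0} the hole shrinks.

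Second, the degeneracy leaves no useful bound on the chemical potential, so we can compare with a classical solution only through velocity fields that are divergence-free near the interface. Such fields stretch the transition layer in the normal direction. This produces a term that is linear in the discrepancy between the two halves of the energy, and the usual coercivity bounds it only by the \emph{square root} of the relative energy $\E$. Our key estimate, Proposition \ref{disc}, improves this to $\E\log(1/\E)$, which is enough for Osgood's lemma.

\subsection{Outline of the paper}
Section \ref{S2} contains the assumptions and statements. Sections \ref{S3} and \ref{S4} estimate the pressure and the discrepancy. The three theorems are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. The appendix constructs the weak solutions used in the counterexamples.

\section{Main results}\label{S2}

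\subsection{Assumptions on coefficients and nonlinearities}
The domain $\Omega$ is bounded and Lipschitz. Replacing $g$ by $(\min\sfc)g$ and $\sfc$ by $\sfc/\min\sfc$, we normalize $\min\sfc=1$. The following assumptions of \cite{R} are in force throughout.
\begin{itemize}[leftmargin=3.8em]
\item[\textbf{(SA)}] $\A\in C^1(\Ob)$ is symmetric and uniformly elliptic, and $\sfc\in C^1(\Ob)$. The function $g\in C^{1,1}_{\rm loc}(\R)$ is strictly convex with $g(0)=g'(0)=0$. The function $f\in C([0,\infty))\cap C^1((0,\infty))$ is strictly convex with $f(0)=f'(0^+)=0$, and $f=+\infty$ on $(-\infty,0)$. For large arguments $g(v)\gtrsim|v|^q$ and $f(u)\gtrsim u^m$, where $q>1$ and $m>q/(q-1)$.
\item[\textbf{(F\&G)}] The function $(f(u)-g^*(u))/u$ has a negative minimum $-\sfa$ on $(0,\infty)$, attained at a single point $\rho_+$.
\item[\textbf{(C)}] $\Omega_0=\{\sfc=1\}$ is the closure of its interior, has Lipschitz boundary, and $\rho_+|\Omega_0|>1$.
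\end{itemize}
Here ${}^*$ denotes the Legendre transform. For $u\ge0$ and $v\in\R$ put
\begin{gather*}
U(u,v)=f(u)+\sfa u-uv+g(v),\qquad W=\min_vU,\qquad W_*=\min_uU=g-f^*(\cdot-\sfa),\\
P=U-W_*,\qquad h(v)=(f^*)'(v-\sfa),\qquad \Pi(u)=uf'(u)-f(u).
\end{gather*}
By \cite[Lemmas 3.1 and 3.2]{R}, $U\ge0$ vanishes exactly at $(0,0)$ and $(\rho_+,\phi_+)$, where $\phi_+=f'(\rho_+)+\sfa$ and $g'(\phi_+)=\rho_+$. Moreover $W(u)\gtrsim u^m$ and $W_*(v)\gtrsim|v|^q$ for large arguments. Since $W(u)/u\to\sfa$ as $u\to0^+$, we have $W(u)\gtrsim u$ on $[0,\rho_+/2]$. The function $P\ge0$ vanishes only when $u=h(v)$, the function $\Pi$ is strictly increasing, and $\Pi(h(v))=f^*(v-\sfa)$. Define
\[
F(v)=\int_0^v\sqrt{2W_*}\;\chi_{(0,\phi_+)},\qquad\sigma=F(\phi_+).
\]

For uniqueness we need a nondegeneracy condition at the wells.
\begin{itemize}[leftmargin=3.8em]
\item[\textbf{(ND)}] For some $q_0\ge2$, $g(v)\asymp v^{q_0}$ as $v\to0^+$. The function $f'$ is Lipschitz near $\rho_+$, and $W_*(v)\gtrsim(v-\phi_+)^2$ near $\phi_+$.
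\end{itemize}
All the power laws \eqref{power} satisfy (ND). Indeed $W''(\rho_+)=(m-\frac q{q-1})\rho_+^{m-2}>0$, which is equivalent to $W_*''(\phi_+)>0$.

\subsection{Weak solutions of \eqref{Pe}}
The energy is
\[
\G_\e[\rho,\phi]=\int_\Omega e_\e\,dx,\qquad e_\e=\frac{U(\rho,\phi)+(\sfc-1)g(\phi)}\e+\frac\e2|\nabla\phi|_\A^2 .
\]
A vector field $B\in C^1(\Ob)$ is \emph{tangential} if $B\cdot\nn=0$ on $\partial\Omega$. As in \cite{R}, a \emph{weak solution} consists of probability densities $\rho\in L^\infty(0,T;L^m)$, a velocity $\vv\in L^2(\rho\,dx\,dt)$, and $\phi\in H^1(0,T;L^2)\cap L^2(0,T;H^2)\cap L^\infty(0,T;L^q)$, with the following properties. The continuity equation $\partial_t\rho+\dv(\rho\vv)=0$ holds weakly with no flux. The second equation of \eqref{Pe} holds a.e., with $\A\nabla\phi\cdot\nn=0$. The functions $\Pi(\rho)$ and $\rho\nabla\phi$ are integrable, and for a.e.\ $t$ and all tangential $B$
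\begin{equation}\label{flux}
\alpha\int_\Omega\rho\vv\cdot B=\frac1\e\int_\Omega\Pi(\rho)\dv B+\rho\nabla\phi\cdot B .
\end{equation}
Finally, writing $\G_\e(t)=\G_\e[\rho(t),\phi(t)]$, for every $\tau\in[0,T]$
\begin{equation}\label{EDI}
\G_\e(\tau)+\int_0^\tau\!\!\int_\Omega\alpha\rho|\vv|^2+\e(\partial_t\phi)^2\le\G_\e(0).
\end{equation}
(The factor $\alpha$ in \eqref{EDI} is the one the equation dictates. It is omitted in \cite{R}.) We always assume $0<\e\le1$ and
\begin{equation}\tag{WP}
\G_\e(0)\le\overline\G .
\end{equation}
Constants may depend on $\overline\G$, $T$ and the structure of \eqref{Pe}, but never on $\e$.

\subsection{Varifold solutions and the singular limit}
The energy, the stress and the dissipation are all quadratic in
\begin{equation}\label{z}
z=(\theta,b,w)=\Big(\frac{F'(\phi)}{\sqrt\e},\,-\sqrt\e\,\nabla\phi,\,\sqrt\e\,\partial_t\phi\Big)\in\R\times\R^d\times\R .
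\end{equation}
With $\psi=F(\phi)$ we have $\theta b=-\nabla\psi$ and $\theta w=\partial_t\psi$. Also
\[
e_\e=\tfrac12\theta^2+\tfrac12|b|_\A^2+\hat e,\qquad
\hat e=\e^{-1}\big(P(\rho,\phi)+W_*(\phi)\chi_{\{\phi\notin(0,\phi_+)\}}+(\sfc-1)g(\phi)\big)\ge0 .
\]
We therefore describe the limit by a single matrix-valued measure.

Let $(M_t)$ be a measurable family of finite measures on $\Ob$ with values in the positive semidefinite $(d+2)\times(d+2)$ matrices. For a quadratic form $Q=z\cdot\mathsf Q(x)z$, let $\br Q$ be the measure $\mathsf Q:M_t$. Pointwise inequalities between quadratic forms pass to these brackets. Given also $\rho$ and $\vv$, define the \emph{energy}, \emph{discrepancy} and \emph{dissipation} measures
\[
\omega_t=\tfrac12\br{\theta^2+|b|_\A^2},\qquad\dd_t=\tfrac12\br{\theta^2-|b|_\A^2},\qquad\D_t=\alpha\rho|\vv|^2dx+\br{w^2}.
\]
With $(DB)_{ki}=\partial_iB_k$ and $\partial_B=B\cdot\nabla$, define the \emph{force}
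\[
\cP_t(B)=\alpha\int_\Omega\rho\vv\cdot B+\int_{\Ob}\dv B\,d\omega_t+\int_{\Ob}\Big\langle w\,b\cdot B-b\cdot DB\,\A b+\tfrac12b\cdot(\partial_B\A)b\Big\rangle .
\]
To a weak solution of \eqref{Pe} we associate $M_t^\e=z\otimes z\,dx$, with $2\hat e\,dx$ added to the $\theta\theta$ entry. Then $\omega_t=e_\e\,dx$ and $\dd_t=(e_\e-|b|_\A^2)\,dx$.

A ball $O$ is \emph{empty at time $t$} if its closed double $2O$ lies in $\Omega\cap\Omega_0$ and $\int_O\rho(t)<\rho_+|O|/4$.

\begin{definition}\label{def}
Let $\chi_E\in C([0,T];L^1)\cap L^\infty(0,T;BV)$ with $E(t)\subset\Omega_0$ and $\rho_+|E(t)|=1$. Put $\rho=\rho_+\chi_E$ and $\psi=\sigma\chi_E$, and let $\delta_t=\omega_t-\sigma|\nu|_\A|\nabla\chi_{E(t)}|$ be the \emph{defect}. We call $(E,\vv,M)$ a \emph{varifold solution} of \eqref{P0} with initial energy $\G^\ini$ if (V1)--(V3) hold.
\begin{enumerate}[label=\textbf{(V\arabic*)},leftmargin=3.2em]
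\item (transport) For $\zeta\in C^1([0,T]\times\Ob)$ and $\tau\in[0,T]$,
\[
\Big[\int\rho\zeta\Big]_0^\tau=\int_0^\tau\!\!\int\rho(\partial_t\zeta+\vv\cdot\nabla\zeta),\qquad
\Big[\int\psi\zeta\Big]_0^\tau=\int_0^\tau\!\!\int\psi\,\partial_t\zeta+\br{\zeta\theta w}.
\]
For a.e.\ $t$ and all tangential $X$, $\int\br{\theta b\cdot X}=\int\psi\dv X$.
\item (dissipation) For a.e.\ $\tau$, $\ \omega_\tau(\Ob)+\int_0^\tau\D_t(\Ob)\,dt\le\G^\ini$.
\item (force balance, with no pressure in the vacuum) For each finite, possibly empty, family of balls $O_i$ there is a constant $C$ such that, for a.e.\ $t$ at which all of them are empty,
\[
|\cP_t(B)|\le K\delta_t(\Ob)+C\sum_i\|\zeta_i\|_{C^1}\Big(s^{-1}\big(\omega_t+\rho(t)\big)(2O_i)+s\,\D_t(2O_i)\Big).
\]
This is required for all $s\in(0,1]$, $K\ge0$ and tangential $B$ such that $|\partial_B\sfc|\le K(\sfc-1)$ and $\dv B=\sum_i\zeta_i$ with $\zeta_i\in C_c^1(O_i)$.
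\end{enumerate}
The solution is \emph{balanced} if in addition
\begin{enumerate}[label=\textbf{(V4)},leftmargin=3.2em]
\item there is a constant $C$ such that $|\dd_t|\le C(L\delta_t+e^{-L}\omega_t)$ for a.e.\ $t$ and all $L\ge1$.
\end{enumerate}
\end{definition}

By (V1), $\br{\theta b}=-\nabla\psi$ in $\Omega$, so $\delta_t\ge0$. The measure $\br{b\otimes b}$ is the second moment of a varifold, which explains the name. If $\sfc\equiv1$, then (V3) with no balls says that $\cP_t(B)$ depends only on $\dv B$. This defines the pressure, by $\cP_t(B)=(p(t),\dv B)$. The general case of (V3) makes the pressure vanish wherever there is neither mass nor energy.

\begin{theorem}[unconditional convergence]\label{T1}
Let $\e_j\to0$, and let $(\rho_j,\vv_j,\phi_j)$ be weak solutions of \eqref{Pe} satisfying {\rm(WP)}.
\begin{enumerate}[label=(\roman*)]
\item Along a subsequence, $(\rho_j,\phi_j)\to(\rho_+,\phi_+)\chi_E$ in $L^\infty(0,T;L^1)$, $\rho_j\vv_j\rightharpoonup\rho\vv$, $e_{\e_j}dx\,dt\rightharpoonup\omega_t\,dt$ and $\G_{\e_j}(0)\to\G^\ini$, where $(E,\vv,M)$ is a varifold solution with initial energy $\G^\ini$.
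\item If {\rm(ND)} holds, this solution is balanced.
\item Suppose that $\delta_t=0$ for a.e.\ $t$, which is equivalent to the hypothesis
\begin{equation}\tag{EC}
\int_0^T\G_{\e_j}(t)\,dt\to\sigma\int_0^T\Per_\A(E(t))\,dt .
\end{equation}
Then the solution is balanced, $\partial_t\chi_E=V|\nabla\chi_E|\,dt$ with $V\in L^2(|\nabla\chi_E|dt)$, and $\cP_t=\cP^{BV}_t$, where for $\xi_E=\nu/|\nu|_\A$
\[
\cP_t^{BV}(B)=\alpha\int_\Omega\rho\vv\cdot B+\sigma\!\!\int_{\partial^*E(t)\cap\Omega}\!\!V\xi_E\cdot B+\Big(\dv B-\xi_E\cdot DB\,\A\xi_E+\tfrac12\xi_E\cdot(\partial_B\A)\xi_E\Big)|\nu|_\A\,d\cH^{d-1}.
\]
\end{enumerate}
\end{theorem}

For $\sfc\equiv1$, the conditional result \cite[Theorem 2.2(iii)]{R} asserts that $\cP_t^{BV}(B)=(p(t),\dv B)$ for some distribution $p$. In particular, for a.e.\ $t$,
\begin{equation}\tag{BV}
\cP_t^{BV}(B)=0\quad\text{for all smooth tangential $B$ with }\dv B=0.
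\end{equation}
The undercooling term is written there with $V$ in place of $V/|\nu|_\A$. The two agree for $\A=I$, and part (iii) shows that the factor is needed in general. When $\sfc$ is not constant, \cite{R} also requires $f$ to be a power and imposes further conditions on $g$ and $\sfc$. Theorem \ref{T1} needs none of these. Under the conditions on $\sfc$ in \cite{R}, every field tangent to $\partial\Omega_0$ satisfies $|\partial_B\sfc|\le K(\sfc-1)$ for some $K$.

\subsection{Validity of energy convergence}
Let $\partial\Omega$ and $\A$ be smooth. A \emph{classical solution} on $[0,T]$ is a solution $(\bar E,\bar v,\bar p)$ of \eqref{P0} with $\rho_+|\bar E(t)|=1$, such that
\begin{itemize}
\item $\bar E(t)=\{\ell(t,\cdot)<0\}$ with $\ell\in C^\infty([0,T]\times\Ob)$ and $\nabla\ell\ne0$ on $\Gamma=\{\ell=0\}$;
\item $\bar p$ extends to a function in $C^\infty([0,T]\times\Ob)$;
\item $\{\ell(t,\cdot)\le0\}$ lies in the interior of $\Omega_0$ relative to $\Ob$.
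\end{itemize}
The last condition is void when $\sfc\equiv1$. The set $\bar E(t)$ may have several components and holes, and its free boundary may meet $\partial\Omega$. We measure the error by
\[
\Delta(t)=\|\rho(t)-\rho_+\chi_{\bar E(t)}\|_{L^1}+\big|\omega_t(\Ob)-\sigma\Per_\A(\bar E(t))\big|,
\]
where $\omega_0(\Ob)$ stands for the initial energy.

\begin{theorem}[convergence rate and weak-strong uniqueness]\label{T2}
Assume {\rm(ND)}, and let $\bar E$ be a classical solution on $[0,T]$.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C$ such that every weak solution of \eqref{Pe} with {\rm(WP)} satisfies, for a.e.\ $\tau\in[0,T]$,
\begin{equation}\label{rate}
\Delta(\tau)+\int_0^\tau\!\!\int_{\bar E(t)}\rho|\vv-\bar v|^2\le C\big(\Delta(0)+\e^{1/3}\big)^{\frac12e^{-C\tau}} .
\end{equation}
In particular, if $\Delta(0)\to0$ as $\e\to0$, the whole family converges to $\bar E$ and {\rm(EC)} holds. There are initial data with $\Delta(0)=O(\e)$.
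\item Every balanced varifold solution satisfies \eqref{rate} with $\e=0$, where $C$ also depends on the constants in Definition \ref{def}. In particular, if $E(0)=\bar E(0)$ and $\G^\ini=\sigma\Per_\A(\bar E(0))$, then $E=\bar E$, $\vv=\bar v$ and $\delta=0$.
\end{enumerate}
\end{theorem}

\subsection{Failure of energy convergence}
One would like to delete (EC) from the theorem of \cite{R} and keep its conclusion, at least when the initial energies converge. This is impossible.

\begin{theorem}[hidden interfaces]\label{T3}
Let $f(u)=u^m/(m-1)$ with $m>2$, $g(v)=v^2/2$ and $\sfc\equiv1$. In each case below there are a smooth domain, a sequence $\e_j\to0$ and initial data satisfying {\rm(WP)}, such that weak solutions exist and every choice of them converges to the limit described.
\begin{enumerate}[label=(\roman*)]
\item Let $d\ge2$. For a suitable $T$ and a smooth diffusivity $\A=a(x)^2I$, the initial energies converge to $\sigma\Per_\A(E(0))$, and the limit $E$ is a classical solution on $[0,T']$ for every $T'<T/2$. For a.e.\ $t\in(T/2,T)$, we have $\delta_t\ne0$ and {\rm(BV)} is false, with either form of the undercooling term.
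\item Let $d=2$ and $\A=I$. The limit is stationary, and {\rm(BV)} is false for a.e.\ $t$.
\item Let $d\ge2$ and $\A=I$. The limit is a stationary ball, and $\omega_t$ has a nonzero part that is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}
\end{theorem}

By (iii), no formulation in terms of rectifiable varifolds can describe the limiting energy for all data satisfying (WP).

Three questions remain open. We do not expect the exponent in \eqref{rate} to be optimal. Theorem \ref{T2} does not cover solutions that touch $\partial\Omega_0\cap\Omega$, or that are not smooth up to the contact line. We do not know whether (i) can occur with $\A=I$.

\subsection{Relationship to prior work}
The hypothesis (EC) goes back to Luckhaus and Sturzenhecker \cite{LS}. It is assumed in the derivations of Hele-Shaw flows from PKS systems in \cite{M,R,JM2}, and from the degenerate Cahn-Hilliard equation in \cite{KL}. Jang and Mellet \cite{JM1} removed it from the result of \cite{MR} on the \emph{elliptic}-parabolic system ($\alpha=0$), for $d=2,3$ and a particular $f$. There the chemical potential is constant in space, and the limit is an integral varifold. Theorem \ref{T3}(iii) rules out such a result for $\alpha>0$. Varifold solutions of one-phase Hele-Shaw flow were built by time discretization in \cite{CL}. Interfaces of higher multiplicity in phase-field limits were exhibited in \cite{BS}.

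Section \ref{S6} uses the relative entropy method of Fischer, Hensel, Laux and Simon \cite{FHLS1,FLS}, from which we take the calibration, the relative energy and the weighted bulk error. The idea of combining a varifold formulation with a sharp dissipation inequality to get weak-strong uniqueness is due to Hensel and Laux \cite{HL}. For volume constraints, contact angles and anisotropy, see \cite{L,HM,LSU}. For the two-phase Mullins-Sekerka flow, weak-strong uniqueness is proved in \cite{FHLS2}, and Dong \cite{D} recently obtained optimal rates for the Cahn-Hilliard equation with constant mobility. In \cite{FLS,D} the velocity is extended so that it does not stretch the layer, a choice that is not available here. Stretching can destroy a sharp interface limit when relaxation is too slow \cite{AL}. To our knowledge, Proposition \ref{disc} and the use of Lemma \ref{vac} in this method are new.

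\section{The pressure in the vacuum}\label{S3}

In this section and the next, we fix a weak solution of \eqref{Pe} and a time at which its equations hold. By the parabolic equation, $\rho-\sfc g'(\phi)\in L^2$. Hence $g'(\phi)\nabla\phi\in L^1$ and $g(\phi)\in W^{1,1}$. Define the approximate pressure $\pi=\e^{-1}\rho\,(f'(\rho)+\sfa-\phi)$. The following identity is a form of the first variation formula in \cite[Section 6.1]{R}.

\begin{lemma}[stress identity]\label{stress}
For every tangential $B$,
\[
\cP_t(B)=\int_\Omega\pi\dv B-\frac1\e\int_\Omega g(\phi)\,\partial_B\sfc .
\]
\end{lemma}
\begin{proof}
Substitute $\rho=\sfc g'(\phi)+\e^2\partial_t\phi-\e^2\dv(\A\nabla\phi)$ in the last term of \eqref{flux}. Use $\e\,\partial_t\phi\nabla\phi=-wb$ and the integrations by parts
\begin{align*}
\int\sfc g'(\phi)\,\partial_B\phi&=-\int g(\phi)(\sfc\dv B+\partial_B\sfc),\\
-\e\int\dv(\A\nabla\phi)\,\partial_B\phi&=\int b\cdot DB\,\A b-\tfrac12|b|_\A^2\dv B-\tfrac12b\cdot(\partial_B\A)b .
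\end{align*}
The claim follows because $e_\e-\pi=\e^{-1}(\sfc g(\phi)-\Pi(\rho))+\frac12|b|_\A^2$.
\end{proof}

\begin{lemma}[vacuum estimate]\label{vac}
Let the ball $O$ be empty at time $t$. For $\zeta\in C_c^1(O)$ and $s\in(0,1]$,
\[
\Big|\int\pi\zeta\Big|\le C_O\|\zeta\|_{C^1}\Big(s^{-1}(\omega_t+\rho)(2O)+s\,\D_t(2O)\Big).
\]
\end{lemma}
\begin{proof}
The set $S=O\cap\{\rho\le\rho_+/2\}$ has measure at least $|O|/2$. On $S$ we have $\e|\pi|\le C\rho(1+|\phi|)\le CU(\rho,\phi)$, because $\rho\lesssim W(\rho)$ there and $|v|\lesssim W_*(v)$ for large $|v|$. Thus $|\pi|\le Ce_\e$ on $S$.

Since $\nabla\sfc=0$ on $2O$, Lemma \ref{stress} gives $\nabla\pi=\dv\mathsf T-\mathsf f$ in the interior of $2O$, where $|\mathsf T|\le Ce_\e$ and $|\mathsf f|\le C(e_\e+\rho|\vv|+|w||b|)$. Extend $\mathsf T$ and $\mathsf f$ by zero outside $2O$, and put
\[
N=\|\mathsf T\|_{L^1}+\|\mathsf f\|_{L^1}+\|\pi\|_{L^1(S)} .
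\]
By Young's inequality, it suffices to prove $|\int\pi\zeta|\le CN\|\zeta\|_{C^1}$.

Let $\pi_1$ be the Newtonian potential of $\dv\dv\mathsf T-\dv\mathsf f$. Then
\begin{equation}\label{pi1}
|(\pi_1,\zeta)|\le CN\|\zeta\|_{C^1}\qquad\text{for }\zeta\in C_c^1(2O),
\end{equation}
and $\pi_2=\pi-\pi_1$ is harmonic inside $2O$. In particular $\pi_1\in L^1(O)$. Apply the weak $(1,1)$ estimate for singular integrals \cite[Chapter II]{St} to mollifications of $\mathsf T$, and Chebyshev's inequality to the potential of $\dv\mathsf f$. Passing to the limit gives $|O\cap\{|\pi_1|>r\}|\le CN/r$ for all $r>0$. So there is a point of $S$ where $|\pi|+|\pi_1|\le CN$, and hence $|\pi_2|\le CN$.

The harmonic field $\nabla\pi_2=\dv\mathsf T-\mathsf f-\nabla\pi_1$ is bounded by $CN$ in the dual of $C_c^2(2O)$. The mean value property with a smooth radial kernel gives $|\nabla\pi_2|\le CN$ on $O$. Therefore $|\pi_2|\le CN$ on $O$, and \eqref{pi1} finishes the proof.
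\end{proof}

\section{Equipartition of the energy up to the defect}\label{S4}

Throughout this section we assume (ND). Put $r=\rho-h(\phi)$. The chemoattractant solves an Allen-Cahn equation with forcing $r/\e$:
\begin{equation}\label{AC}
\e\,\partial_t\phi-\e\dv(\A\nabla\phi)+\frac{W_*'(\phi)}\e=\frac{r-(\sfc-1)g'(\phi)}\e .
\end{equation}

\begin{lemma}[pointwise bounds]\label{pt}
The function $F'$ is Lipschitz, and $(u-h(v))^2\le CU(u,v)$ on bounded sets. Moreover, for all $u\ge0$ and $v\in\R$,
\[
\Big|u-\frac{\rho_+}\sigma F(v)\Big|\le C(\sqrt U+U),\qquad\min\{|\Pi(u)-\Pi(h(v))|,1\}\le C\sqrt U .
\]
\end{lemma}
\begin{proof}
A nonnegative, locally semiconcave $C^1$ function $G$ on $\R$ satisfies $G'^2\le CG$ on bounded sets. Since $g\in C^{1,1}_{\rm loc}$, this applies to $W_*$ and to $U(u,\cdot)$. So on bounded sets $W_*'^2\le CW_*$ and $(u-g'(v))^2\le CU$. The first two claims follow, as $u-h(v)=u-g'(v)+W_*'(v)$.

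Away from the two zeros of $U$, the remaining bounds follow from coercivity. Near $(0,0)$ we have $h(v)=0$, $\Pi(u)\le u\lesssim U$ and $F(v)\lesssim\sqrt{W_*(v)}$. Near $(\rho_+,\phi_+)$, (ND) gives $|v-\phi_+|\lesssim\sqrt U$. Then $|u-\rho_+|\le|u-g'(v)|+C|v-\phi_+|\lesssim\sqrt U$, and $\Pi$ is Lipschitz near $\rho_+$.
\end{proof}

In particular,
\begin{equation}\label{rhopsi}
\|\rho(t)-(\rho_+/\sigma)\psi(t)\|_{L^1}\le C\sqrt\e .
\end{equation}

Let $\xi\in C^1(\Ob)$ satisfy $|\xi|_\A\le1$, and suppose $X=\A\xi$ is tangential. The \emph{relative energy density} is
\begin{equation}\label{exi}
e_\xi=e_\e-\theta b\cdot X=\tfrac12|b-\theta\xi|_\A^2+\tfrac12\theta^2(1-|\xi|_\A^2)+\hat e .
\end{equation}
Fix $\zeta\in C^1(\Ob)$ with $\zeta\ge0$, and abbreviate
\[
\mathcal R=\sqrt\e\,\|\zeta\|_{C^1}\big(1+\|X\|_{C^1}\big)\big(1+\D_t(\Omega)^{1/2}\big).
\]
The Cauchy-Schwarz inequality bounds the forcing in the layer by the square root of the relative energy. The equation for $\rho$ gives a linear bound.

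\begin{lemma}[the forcing in the layer]\label{kato}
$\displaystyle\frac1\e\int\zeta F'(\phi)|r|\le C\int\zeta e_\xi+C\mathcal R$.
\end{lemma}
\begin{proof}
Let $\Psi=\Pi(\rho)-f^*(\phi-\sfa)$, which has the same sign as $r$. Let $\vartheta$ be a smooth cutoff, equal to $1$ for $|v|\le\phi_++1$ and to $0$ for $|v|\ge\phi_++2$. By \eqref{flux}, $\nabla\Pi(\rho)=\rho\nabla\phi-\e\alpha\rho\vv$, so $\nabla\Psi=r\nabla\phi-\e\alpha\rho\vv$. Hence $H=\vartheta(\phi)\min\{|\Psi|,1\}\in W^{1,1}$ satisfies
\[
\nabla H=\vartheta(\phi)\chi_S\big(|r|\nabla\phi-\e\alpha\sgn(\Psi)\rho\vv\big)+\vartheta'(\phi)\min\{|\Psi|,1\}\nabla\phi,
\]
where $S=\{|\Psi|<1,\ \vartheta(\phi)>0\}$. We test this with $\zeta X$. By Lemma \ref{pt}, $\|H\|_{L^1}\le C\sqrt\e$. Where $\vartheta'(\phi)\ne0$, we have $\theta=0$ and $W_*(\phi)\gtrsim1$, so $|\nabla\phi|\le Ce_\e=Ce_\xi$. Therefore
\begin{equation}\label{k1}
\frac1{\sqrt\e}\int_S\zeta\,\vartheta(\phi)\,|r|\,b\cdot X\le C\int\zeta e_\xi+C\mathcal R .
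\end{equation}

We claim that on $S$
\begin{equation}\label{k2}
\frac{|r|\theta}{\sqrt\e}\le\frac{2|r|\,b\cdot X}{\sqrt\e}+Ce_\xi .
\end{equation}
This is clear if $b\cdot X\ge\theta/2$. Otherwise $\theta b\cdot X\le\min\{\theta^2/2,\theta|b|_\A\}\le\frac45e_\e$, so $e_\e\le5e_\xi$. As $(\rho,\phi)$ is bounded on $S$, Lemma \ref{pt} gives $r^2/\e\le Ce_\e$. Then $|r|(\theta+|b|)/\sqrt\e\le Ce_\e$, which proves \eqref{k2}.

Since $\vartheta(\phi)=1$ where $\theta\ne0$, \eqref{k1} and \eqref{k2} bound the integral over $S$. At a point outside $S$ with $\theta\ne0$, we have $\phi\in(0,\phi_+)$ and $|\Psi|\ge1$. By compactness and the superlinear growth of $f$, this forces $P(\rho,\phi)\gtrsim1+\rho$. So $F'(\phi)|r|/\e\le C\hat e\le Ce_\xi$ there.
\end{proof}

\begin{proposition}[discrepancy estimate]\label{disc}
For each $L\ge1$ there is a Lipschitz function $F_L$ on $\R$, with $F_L(0)=0$ and $0\le F_L\le Ce^{-L}$, such that
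\[
\Big|\int\zeta\,d\dd_t\Big|\le CL\int\zeta e_\xi+\int F_L(\phi)\dv(\zeta X)+CL\mathcal R .
\]
The constant $C$ does not depend on $L$, $\zeta$ or $\xi$.
\end{proposition}
\begin{proof}
We test \eqref{AC} with the generator of dilations of the optimal profile, truncated and written as a function of $\phi$. Let $\eta=\frac12\phi_+e^{-L}$ and $J=[\eta,\phi_+-\eta]$, and put
\[
\Lambda(v)=\int_{\phi_+/2}^v\frac{\chi_J}{F'},\qquad k=F'\Lambda,\qquad F_L(v)=\int_0^vF'\chi_{\R\setminus J}.
\]
Since $F'$ is Lipschitz and vanishes at the wells, $0\le F_L\le C\eta^2$.

Near $0$ we have $W_*=g$, and $vg'(v)\le g(2v)\lesssim g(v)$ by (ND). So $F'\asymp v^{q_0/2}$, $|F''|\lesssim v^{q_0/2-1}$ and $|\Lambda|\lesssim Lv^{1-q_0/2}$ there. Near $\phi_+$ we have $F'\asymp\phi_+-v$ and $|\Lambda|\lesssim L$. Consequently, on $(0,\phi_+)$,
\begin{equation}\label{kb}
|\Lambda F''|+|k|\le CL,\qquad|kg'|\le CLg,\qquad|\Lambda|\le CL\ \text{ on }[\sfa/2,\phi_+).
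\end{equation}
The function $k$ is Lipschitz and vanishes outside $(0,\phi_+)$, where we set $F''=0$.

\textbf{Step 1:} (The tails) We identify $\dd_t$ with its density. Since $|\dd_t|\le e_\e=e_\xi+\theta b\cdot X$ and $\chi_{\{\phi\notin J\}}\theta b=-\nabla F_L(\phi)$,
\[
\int_{\{\phi\notin J\}}\zeta|\dd_t|\le\int\zeta e_\xi+\int F_L(\phi)\dv(\zeta X).
\]

\textbf{Step 2:} (An identity in the layer) Let $Y=\theta^2-\theta b\cdot X$. From $|b|_\A^2+\theta^2=2\theta b\cdot X+2(e_\xi-\hat e)$ we get
\[
\dd_t-Y=2\hat e-e_\xi,\qquad|b|_\A^2=\theta b\cdot X-Y+2(e_\xi-\hat e).
\]
So $|\dd_t-Y|\le e_\xi$, and it remains to estimate $\int_{\{\phi\in J\}}\zeta Y$. Using $k'=\Lambda F''+\chi_J$ and $kW_*'/\e=\Lambda F''\theta^2$, with all functions evaluated at $\phi$, we find
\[
k'|b|_\A^2+\frac{kW_*'}\e=(2\Lambda F''+\chi_J)\,\theta b\cdot X-\chi_JY+2(\Lambda F''+\chi_J)(e_\xi-\hat e).
\]
The first term on the right equals $-X\cdot\nabla[(F'k)(\phi)]$. Testing \eqref{AC} with $\zeta k(\phi)$ therefore gives
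\begin{align*}
\int_{\{\phi\in J\}}\zeta Y={}&\int F'k\,\dv(\zeta X)+\sqrt\e\int k\,(\zeta w-\A b\cdot\nabla\zeta)\\
&+2\int\zeta(\Lambda F''+\chi_J)(e_\xi-\hat e)+\frac1\e\int\zeta k\big((\sfc-1)g'-r\big).
\end{align*}

\textbf{Step 3:} (Estimates) Since $F'(\phi)=\sqrt\e\,\theta$, the first line is bounded by $CL\mathcal R$. By \eqref{kb}, the third integral and the term containing $\sfc-1$ are bounded by $CL\int\zeta e_\xi$. Where $\phi\le\sfa/2$, we have $r=\rho$ and $P\ge\sfa\rho/2$, so $|kr|/\e\le CL\hat e$. Where $\phi\ge\sfa/2$, we have $|k|\le CLF'$, and Lemma \ref{kato} applies.
\end{proof}

\section{The singular limit (Proof of Theorem \ref{T1})}\label{S5}

\textbf{Step 1:} (Compactness) We use \cite[Theorem 2.2(i),(ii)]{R}, which does not rely on (EC). It gives a subsequence along which $\rho_j\to\rho_+\chi_E$ in $L^\infty(0,T;L^1)$, $\phi_j\to\phi_+\chi_E$ in $C([0,T];L^1)$, and $\rho_j\vv_j\rightharpoonup\rho\vv$. The limit has the regularity, support and mass required in Definition \ref{def}, and it solves the continuity equation.

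By \eqref{EDI}, we may assume that $\G_{\e_j}(0)$ converges, and that $M_t^{\e_j}dt$ and $\alpha\rho_j|\vv_j|^2dx\,dt$ converge weakly-$*$ on $[0,T]\times\Ob$. By lower semicontinuity, the second limit is at least $\alpha\rho|\vv|^2dx\,dt$. We add the difference to the $ww$ entry of the first limit. The resulting measure is positive semidefinite, and its dissipation is the limit of the dissipations.

The time marginal of its energy is bounded by $\overline\G\,dt$. By positive semidefiniteness, the part of the measure that is singular in time therefore has only a $ww$ entry. We discard that part and write the rest as $M_t\,dt$. Now (V1) follows from $\theta b=-\nabla\psi$ and $\theta w=\partial_t\psi$, and (V2) follows from \eqref{EDI}.

\textbf{Step 2:} (Force balance) Fix balls $O_i$ and $s,K,B,\zeta_i$ as in (V3). The set of times at which the balls are empty for $\rho$ is relatively open. On each compact subset of it, they are empty for $\rho_j$ when $j$ is large. Lemmas \ref{stress} and \ref{vac} then give the inequality in (V3) for $M^{\e_j}$, with $\delta_t(\Ob)$ replaced by
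\[
\frac1{\e_j}\int(\sfc-1)g(\phi_j)\le\G_{\e_j}(t)-\int|\nabla F(\phi_j)|_\A .
\]
Integrate against a nonnegative continuous function of $t$ and let $j\to\infty$. We use the lower semicontinuity of $\int|\nabla\cdot|_\A$ and the fact that the balls $2O_i$ are closed. Lebesgue differentiation in $t$ gives (V3) for a.e.\ $t$. By separability of $C^1$, the exceptional set can be chosen independent of $s,K,B,\zeta_i$. This proves (i).

\textbf{Step 3:} (Balance) Apply Proposition \ref{disc} with $0\le\zeta\in C^1([0,T]\times\Ob)$ and $\xi\in C_c^1([0,T]\times\Omega)$, $|\xi|_\A\le1$. Integrate in time and let $j\to\infty$. The term $\mathcal R$ disappears, and
\[
\iint F_L(\phi_j)\dv(\zeta X)\to F_L(\phi_+)\iint\zeta X\cdot\nu\,d|\nabla\chi_E|\,dt\le Ce^{-L}\iint\zeta\,d\omega_t\,dt .
\]
Also $e_\xi\,dx\,dt\rightharpoonup(\omega_t-\sigma X\cdot\nu|\nabla\chi_E|)\,dt$. Letting $\xi\to\xi_E$ in $L^1(|\nabla\chi_E|dt)$ turns this measure into $\delta_t\,dt$. This proves (V4), and hence (ii).

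\textbf{Step 4:} (No defect) Since $\delta_t\ge0$, (EC) is equivalent to $\delta_t=0$ for a.e.\ $t$. In that case $\br{|b-\theta\xi_E|_\A^2}=2\delta_t=0$, where $\xi_E$ is extended by zero. By Cauchy-Schwarz, we may replace $b$ by $\theta\xi_E$ inside any bracket. Thus
\[
\br{\theta^2}=\omega_t,\qquad\dd_t=0,\qquad\br{b\otimes b}=\xi_E\otimes\xi_E\,\omega_t,\qquad\br{wb}=\xi_E\br{\theta w}.
\]
Again by Cauchy-Schwarz, $\br{\theta w}=\sigma V|\nabla\chi_E|$ for some $V$ with $\sigma V^2|\nu|_\A^{-1}|\nabla\chi_E|\le\br{w^2}$. Together with (V1) and (V2), this gives (iii). \qed

\section{Stability of classical solutions (Proof of Theorem \ref{T2})}\label{S6}

\subsection{The calibration}
Given a vector field $B$, write $\partial^\bullet=\partial_t+B\cdot\nabla$. Put $\varpi=\bar p/\sigma$.

\begin{lemma}[calibration]\label{cal}
There are smooth fields $\xi,B$ and a smooth function $\lambda$ on $[0,T]\times\Ob$ with the following properties. The fields $X=\A\xi$ and $B$ are tangential, $\partial_B\sfc=0$, $\xi=\nu/|\nu|_\A$ on $\Gamma$, and $B=\bar v$ on $\{\ell\le0\}$. Moreover:
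\begin{enumerate}[label=(\alph*)]
\item $1-|\xi|_\A^2\gtrsim\ell^2$, $\ \partial^\bullet\ell=O(|\ell|)$, and $\partial^\bullet|\xi|_\A^2=O(\ell^2)$;
\item $\partial^\bullet\xi+DB^\top\xi=\lambda\xi+O(|\ell|)$;
\item $R:=\varpi-B\cdot\xi-\dv X=O(|\ell|)$;
\item $\dv B$ has compact support in $\{\ell>0\}\cap\big([0,T]\times\operatorname{int}\Omega_0\big)$, where the interior is taken in $\R^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\nn$ smoothly to $\Ob$, as $-\nabla\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. The contact condition makes $\Gamma$ transversal to $\partial\Omega$. So $\A\nabla\ell\cdot\nn=\ell h_0$ on $\partial\Omega$ for a smooth function $h_0$, which we extend to $\Ob$. The field $\A\nabla\ell-\ell h_0\nn$ is tangential. Near $\Gamma$, let $X_0$ be its positive multiple with $|\A^{-1}X_0|_\A=1$. Put $X=\eta(\ell)X_0$, where the cutoff $0\le\eta\le1$ has small support, equals $1-s^2$ near $s=0$, and is less than $1$ for $s\ne0$.

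We construct $B$ in three stages. First, the normal component of $B_0=-\nabla\bar p/(\alpha\rho_+)$ vanishes on $\partial\Omega\cap\{\ell\le0\}$. It has a smooth extension $h_1$ that vanishes on $\{\ell\le0\}$. Near the contact line, one obtains it by using $\ell$ and $\dist(\cdot,\partial\Omega)$ as two of the coordinates and extending constantly in the second. Then $B_1=B_0-h_1\nn$ is tangential and equals $\bar v$ on $\{\ell\le0\}$.

Second, near $\Gamma$ solve $\dv(\beta X_0)=\dv B_1$ with $\beta=0$ on $\Gamma$. This is a linear ODE along the flow lines of $X_0$, which are transversal to $\Gamma$ and stay in $\Ob$. Its solution vanishes where $\ell\le0$. For small $r_0$, the field $B_1-\beta X_0$ is thus tangential and divergence-free on $\{\ell<2r_0\}$. Multiply it by a cutoff in $\ell$, equal to $1$ for $\ell\le r_0$ and to $0$ for $\ell\ge3r_0/2$, and call the result $B_2$.

Third, in a thin collar of $\partial\Omega$ solve $\dv(\beta'\nn)=\dv B_2$ along the normal segments, with $\beta'=0$ on $\partial\Omega$. If the collar is thin enough, $\beta'$ is supported in $\{r_0/2<\ell<2r_0\}$. Let $B=B_2-\chi\beta'\nn$, where $\chi$ is supported in the collar and equals $1$ near $\partial\Omega$. For small $r_0$, the set $\{\ell\le2r_0\}$ lies in the relative interior of $\Omega_0$. This gives $\partial_B\sfc=0$ and (d).

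Since $B\cdot\nu=V$ on $\Gamma$, we have $\partial^\bullet\ell=h_2\ell$ with $h_2$ smooth. This gives (a), because $|\xi|_\A=\eta(\ell)$. Taking the gradient gives $\partial^\bullet\nabla\ell+DB^\top\nabla\ell=h_2\nabla\ell+O(|\ell|)$. Near $\Gamma$ we have $\xi=\nabla\ell/|\nabla\ell|_\A+\ell\xi_1$ with $\xi_1$ smooth, and (b) follows.

Finally, let $\gamma(x,y)=|y|_{\A(x)}$, so that $\kappa_\A=\dv_\Gamma\nabla_y\gamma(x,\nu)+\nu\cdot\nabla_x\gamma(x,\nu)$. On $\Gamma$ we have $X=\nabla_y\gamma(x,\nu)$, and $\gamma(x,\xi)=X\cdot\xi=1$ holds there to first order. Differentiating these two relations along $\nu$ gives $\nu\cdot\partial_\nu X=\nu\cdot\nabla_x\gamma(x,\nu)$. Hence $\dv X=\kappa_\A$ on $\Gamma$, and (c) is the pressure condition in \eqref{P0}.
\end{proof}

\subsection{The relative energy inequality}
We prove both parts of the theorem together. Thus $(\rho,\psi,\vv,M)$ comes either from a weak solution with $\e>0$, or from a balanced varifold solution, in which case $\e=0$. In both cases we have (V1), (V2), (V3) with $K=0$, the bound \eqref{rhopsi}, and $0\le\psi\le\sigma$. Put $Z=b-\theta\xi$, $u=B\cdot\xi$ and $\bar\psi=\sigma\chi_{\bar E}$, and define
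\begin{align*}
\E(t)&=\omega_t(\Ob)-\int\psi\dv X=\frac12\int\br{|Z|_\A^2+\theta^2(1-|\xi|_\A^2)},\\
\mathscr B(t)&=\int(\psi-\bar\psi)\ell=\int|\psi-\bar\psi||\ell|,\\
\D^{\rm rel}_t&=\alpha\rho|\vv-B|^2dx+\br{(w-\theta u)^2}.
\end{align*}
At $t=0$ we define $\E$ by the first expression, with the initial energy. Let $y=\E+\mathscr B+\sqrt\e$, which is bounded by a constant $K_0\ge1$. By Lemma \ref{cal}(a) and \eqref{rhopsi},
\begin{equation}\label{coer}
\int\br{|Z|^2+\theta^2\ell^2}+\int(\rho+\psi)\ell_+\le Cy .
\end{equation}
We write $I_1\doteq I_2$ if, for a.e.\ $\tau$, the integrals of $I_1$ and $I_2$ over $(0,\tau)\times\Ob$ differ by at most $C\sqrt\e+C\int_0^\tau y$.

\textbf{Step 1:} (Completing the squares) By (V1) and (V2),
\[
\E(\tau)-\E(0)\le-\int_0^\tau\!\!\int\alpha\rho|\vv|^2+\br{w^2+\theta w\dv X+\theta b\cdot\partial_tX}.
\]
Substitute $\dv X=\varpi-u-R$. The field $N=-\alpha B-\nabla\bar p/\rho_+$ vanishes on $\{\ell\le0\}$, so it is $O(\ell_+)$. Both transport equations in (V1), tested with $\varpi$, together with \eqref{rhopsi}, give
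\[
-\br{\theta w\varpi}\doteq-\rho\vv\cdot\nabla\bar p/\rho_+=\alpha\rho\vv\cdot B+\rho\vv\cdot N .
\]
Now add and subtract $\cP_t(B)$, and use $b\cdot B=\theta u+Z\cdot B$. We obtain
\begin{equation}\label{s1}
\E(\tau)-\E(0)\le C\sqrt\e-\int_0^\tau\!\cP_t(B)\,dt+\int_0^\tau\!\!\int-\D^{\rm rel}_t+\rho(\vv-B)\cdot N+\br{(w-\theta u)(Z\cdot B+\theta R)}+I_1+I_2,
\end{equation}
where
\begin{align*}
I_1&=-\rho B\cdot\nabla\bar p/\rho_++\br{\theta^2u(\varpi-\dv X)+\theta u\,Z\cdot B},\\
I_2&=\omega_t\dv B+\br{-b\cdot DB\,\A b+\tfrac12b\cdot(\partial_B\A)b-\theta b\cdot\partial_tX}.
\end{align*}
By \eqref{coer}, the two mixed terms in \eqref{s1} contribute at most $\frac14\D^{\rm rel}_t(\Ob)+Cy$ at each time.

\textbf{Step 2:} (The geometric terms) By \eqref{rhopsi}, Lemma \ref{cal}(d) and (V1),
\[
-\rho B\cdot\nabla\bar p/\rho_+\doteq-\psi B\cdot\nabla\varpi\doteq-\psi\dv(\varpi B)\doteq-\br{\varpi\,\theta b\cdot B}.
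\]
Since $\theta u=b\cdot B-Z\cdot B$, it follows that
\[
I_1\doteq-\br{\theta b\cdot B\dv X+\theta R\,Z\cdot B}\doteq-\br{\theta b\cdot B\dv X}.
\]
The field $B\dv X-X\dv B+DB\,X-\partial_BX$ is divergence-free. It is also tangential, since the Lie bracket of tangential fields is tangential. By (V1), its pairing with $\br{\theta b}$ vanishes. Hence
\[
I_1+I_2\doteq(\omega_t-\br{\theta b\cdot X})\dv B+\br{-b\cdot DB\,\A Z+\tfrac12b\cdot(\partial_B\A)b-\theta b\cdot\partial^\bullet X}.
\]
The first term is bounded by $C\E$. In the second, expand $b=\theta\xi+Z$ and $\partial^\bullet X=\A\partial^\bullet\xi+(\partial_B\A)\xi$. The quadratic form becomes
\[
-\tfrac12\theta^2\,\partial^\bullet|\xi|_\A^2-\theta\,\A Z\cdot(\partial^\bullet\xi+DB^\top\xi)+O(|Z|^2).
\]
By Lemma \ref{cal}(a),(b), we get $I_1+I_2\doteq-\lambda\br{\theta Z\cdot X}$. Finally,
\[
\tfrac12(\theta^2-|b|_\A^2)=\tfrac12\theta^2(1-|\xi|_\A^2)-\theta Z\cdot X-\tfrac12|Z|_\A^2,
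\]
so that
\begin{equation}\label{s2}
I_1+I_2\doteq\lambda\,\dd_t .
\end{equation}
This is the term produced by the stretching of the layer. For a.e.\ $t$ and all $L\ge1$,
\begin{equation}\label{s2b}
\Big|\int\lambda\,d\dd_t\Big|\le CL\E+Ce^{-L}+CL\sqrt\e\,\big(1+\D_t(\Ob)^{1/2}\big).
\end{equation}
For $\e>0$, this is Proposition \ref{disc} applied with $\zeta=\lambda+\|\lambda\|_\infty$ and with $\zeta=\|\lambda\|_\infty$. For $\e=0$, it follows from (V4) and $\delta_t(\Ob)\le\E(t)$.

\textbf{Step 3:} (The pressure term) By Lemma \ref{cal}(d), we can cover the support of $\dv B$ by finitely many cylinders $J_i\times O_i$ such that $2O_i\subset\Omega\cap\Omega_0$ and $\ell>0$ on $\overline{J_i}\times2O_i$. A partition of unity gives $\dv B=\sum_i\zeta_i$ with $\zeta_i$ supported in $J_i\times O_i$. Fix $t$, and consider the indices with $t\in J_i$. For these, \eqref{coer} gives
\[
(\omega_t+\rho)(2O_i)\le Cy,\qquad\D_t(2O_i)\le2\D^{\rm rel}_t(\Ob)+Cy .
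\]
If all these balls are empty, then (V3) with $s$ small yields
\begin{equation}\label{s3}
|\cP_t(B)|\le\tfrac14\D_t^{\rm rel}(\Ob)+Cy .
\end{equation}
If one of them is not empty, then $y(t)\gtrsim1$. In that case \eqref{s3} follows from the trivial bound $|\cP_t(B)|\le C(1+\D_t(\Ob)^{1/2})$.

\textbf{Step 4:} (The bulk error) Since $\ell=0$ on $\Gamma$, we have $\frac d{dt}\int\bar\psi\ell=\int\bar\psi\,\partial_t\ell$ and $\int\bar\psi\dv(\ell B)=0$. So (V1) gives
\[
\mathscr B(\tau)-\mathscr B(0)=\int_0^\tau\!\!\int(\psi-\bar\psi)(\partial^\bullet\ell+\ell\dv B)+\br{\theta\ell(w-\theta u)-\theta\ell\,Z\cdot B}.
\]
By Lemma \ref{cal}(a) and \eqref{coer}, this is at most $\int_0^\tau\frac14\D^{\rm rel}_t(\Ob)+Cy\,dt$.

\textbf{Step 5:} (Osgood's lemma) In \eqref{s2b} choose $L=\log(eK_0/y(t))$, or let $L\to\infty$ if $y(t)=0$. Since $y\ge\sqrt\e$, we have $L\sqrt\e\le C\e^{1/3}$. Also $|y(0)|\le C(\Delta(0)+\sqrt\e)$, because $\int\bar\psi\dv X=\sigma\Per_\A(\bar E)$. Steps 1--4 now give, for a.e.\ $\tau$,
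\[
y(\tau)+\frac14\int_0^\tau\D^{\rm rel}_t(\Ob)\,dt\le C\big(\Delta(0)+\e^{1/3}\big)+C\int_0^\tau y\log\frac{eK_0}y\,dt .
\]
The function $y\log(eK_0/y)$ is increasing on $[0,K_0]$. Comparison with the corresponding ODE bounds the left-hand side by $C(\Delta(0)+\e^{1/3})^{e^{-C\tau}}$.

Splitting $\Omega$ at $|\ell|=s$ gives $\|\psi-\bar\psi\|_{L^1}\le Cs+\mathscr B/s$. Hence $\|\psi-\bar\psi\|_{L^1}\le C\sqrt y$. Also $|\omega_t(\Ob)-\sigma\Per_\A(\bar E)|\le\E+C\|\psi-\bar\psi\|_{L^1}$. With \eqref{rhopsi}, this gives $\Delta\le C\sqrt y$, and \eqref{rate} follows.

\subsection{Initial data}
Multiplying $\ell(0,\cdot)$ by a smooth positive function, we may assume $|\nabla\ell|_\A=1$ on its zero set. Let $\Phi'=F'(\Phi)$ with $\Phi(0)=\phi_+/2$, and put
\[
\phi^\ini=\Phi\Big(\frac{s-\ell}\e\Big),\qquad\rho^\ini=h(\phi^\ini).
\]
By (ND), $\Phi(z)\to\phi_+$ exponentially as $z\to+\infty$, and $\Phi'(z)\lesssim(1+|z|)^{-1-\gamma}$ for some $\gamma>0$. The function $h(\Phi(z))$ vanishes for large negative $z$. It tends to $\rho_+$ exponentially as $z\to+\infty$, since $h=g'-W_*'$. Hence $\|\rho^\ini-\rho_+\chi_{\{\ell<s\}}\|_{L^1}=O(\e)$, and by continuity some $s=O(\e)$ gives $\int\rho^\ini=1$.

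We have $P(\rho^\ini,\phi^\ini)=0$. The term $\e^{-1}(\sfc-1)g(\phi^\ini)$ is $O(\e)$, because $\ell$ is bounded below by a positive constant where $\sfc>1$. The coarea formula now gives
\[
\G_\e(0)=\frac1{2\e}\int\Phi'\Big(\frac{s-\ell}\e\Big)^2(1+|\nabla\ell|_\A^2)\,dx+O(\e)=\sigma\Per_\A(\bar E(0))+O(\e).
\]
So $\Delta(0)=O(\e)$, and the proof of Theorem \ref{T2} is complete. \qed

\section{Hidden interfaces (Proof of Theorem \ref{T3})}\label{S7}

All three examples use the same diagonal argument. Let $E^j$ be classical solutions on a common interval $[0,T]$, with bounded initial perimeters. For each $j$, Theorem \ref{T2} provides $\e_j\le1/j$ and initial data such that $\Delta\le1/j$ relative to $E^j$, at $t=0$ and for a.e.\ $t$, for every weak solution with these data. Such solutions exist by Proposition \ref{ex}. The densities and the energies then have the same limits as $\rho_+\chi_{E^j}$ and $\sigma\Per_\A(E^j)$.

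\subsection{Two slabs that meet with zero relative speed}
Let $\Sigma$ be the unit ball of $\R^{d-1}$. Define $\mu$ by $2\mu\rho_+|\Sigma|=1$, and put $\beta=\alpha\rho_+/\sigma$. Let $\Omega$ be the tubular neighborhood of radius $1$ of a large smooth closed planar curve that contains a long straight segment, so that $\Omega$ contains the straight tube $(-3\mu,3\mu)\times\Sigma$. We take $\A=a(x_1)^2I$ in this tube, with $a=1$ for $|x_1|\ge2\mu$, and $\A=I$ elsewhere.

A slab $(s,s+\mu)\times\Sigma$ that translates with speed $\dot s$, with $p$ affine in $x_1$, solves \eqref{P0} exactly when
\begin{equation}\label{slab}
\dot s\,\Big(\beta\mu+\frac1{a(s)}+\frac1{a(s+\mu)}\Big)+a'(s)+a'(s+\mu)=0 .
\end{equation}
Indeed, the pressure is $\sigma(a'+\dot s/a)$ on the right face and $-\sigma(a'+\dot s/a)$ on the left face, and its slope is $-\alpha\rho_+\dot s$. The boundary conditions on $\partial\Omega$ are clear.

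Choose a smooth $\upsilon\colon\R\to(0,1]$ with $\upsilon=1$ on $[0,\infty)$ and $\upsilon<1$ on $(-\infty,0)$. For a small $r<\mu/4$, define $a$ on three intervals by
\begin{equation}\label{a}
\begin{aligned}
a&=1&&\text{on }[-r,r],\\
a'&=-(\beta\mu+1+1/a),\quad a(-\mu)=1&&\text{on }[-\mu-r,-\mu+r],\\
a'&=-\upsilon(\cdot-\mu)\,(\beta\mu+1+1/a),\quad a(\mu)=1&&\text{on }[\mu-r,\mu+r].
\end{aligned}
\end{equation}
We take $r$ so small that $|1/a-1|\le\frac12$ on these intervals, and we extend $a$ to a smooth positive function. By \eqref{slab}, as long as $|s_1|,|s_2|<r$, the slab $(s_1-\mu,s_1)\times\Sigma$ moves by $\dot s_1=1$, and the slab $(s_2,s_2+\mu)\times\Sigma$ moves by $\dot s_2=\upsilon(s_2)$.

Let $T=r/2$, and take the solutions with $s_1(T/2)=s_2(T/2)=0$. Then $s_1<s_2$ for $t<T/2$, and $s_1=s_2$ for $t\ge T/2$. Since $s_2$ is strictly increasing, for large $j$ the sets
\[
E^j(t)=\Big[\big(s_1(t)-\mu,\,s_1(t)\big)\cup\big(s_2(t+\tfrac1j),\,s_2(t+\tfrac1j)+\mu\big)\Big]\times\Sigma
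\]
consist of two separated slabs for all $t\in[0,T]$. They are classical solutions on $[0,T]$.

For $t<T/2$, the limit $E(t)$ also consists of two separated slabs. In particular the initial energies converge to $\sigma\Per_\A(E(0))$. For $t>T/2$, the limit is the single slab $(s_1-\mu,s_1+\mu)\times\Sigma$, moving with unit speed. The two inner faces still carry energy, so $\delta_t(\Ob)=2\sigma|\Sigma|$.

It remains to test (BV). In tubular coordinates $(s,y)$ on $\Omega$, with $s$ the arclength and $\mathcal J$ the Jacobian, the field $B=\mathcal J^{-1}\partial_s$ is smooth, tangential and divergence-free. It equals $e_1$ in the straight tube. The continuity equation gives $\int\rho\vv\cdot e_1=1$ for a.e.\ $t>T/2$. By \eqref{a},
\[
\cP^{BV}_t(B)=\sigma|\Sigma|\Big(2\beta\mu+\sum_\pm\Big(\frac1a+a'\Big)(s_1\pm\mu)\Big)=-2\sigma|\Sigma| .
\]
If the undercooling term is written with $V$ instead of $V/|\nu|_\A$, each $1/a$ is replaced by $1$, and the result is at most $-\sigma|\Sigma|$. This proves (i).

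\subsection{A hole against the wall}
Let $h_0\ge0$ be a smooth function on the circle that vanishes exactly for $|\varphi|\le\pi/4$. In polar coordinates, let $\Omega=\{|x|<R(1+h_0(\varphi))\}$. Let $O$ be the disc of radius $R$ about the origin, and choose $R$ so that $\rho_+|\Omega\setminus O|=1$. For large $j$, the disc $O-e_1/j$ is compactly contained in $\Omega$. Its complement $E^j$ is a stationary classical solution, with $p=-\sigma/R$.

The limit is $E=\Omega\setminus\overline O$, with $V=0$. The limiting energy is constant in time, so \eqref{EDI} gives $\vv=0$. The free boundary is an arc of $\partial O$ that meets $\partial\Omega$ tangentially. A divergence-free tangential field $B$ has zero flux through this arc. Hence $\cP_t^{BV}(B)/\sigma$ is the sum, over the two endpoints, of the outward component of $B$ along the arc. Take $B=\nabla^\perp(\chi\dist(\cdot,\partial\Omega))$, where the cutoff $\chi$ equals $1$ near one endpoint and has small support. The sum is then $\pm1$, which proves (ii).

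\subsection{Dust}
For $\A=I$, any finite union of balls of total volume $1/\rho_+$, with disjoint closures contained in $\Omega$, is a stationary classical solution. Let $E^j$ consist of one large ball and $j^d$ balls of radius $j^{-d/(d-1)}$, centered on a regular grid in a fixed cube away from the large ball. The small balls have vanishing total volume. Their surface measures converge to a positive multiple of Lebesgue measure on the cube.

For fixed $j$, Theorem \ref{T2} and lower semicontinuity give $e_\e\,dx\,dt\rightharpoonup\sigma|\nabla\chi_{E^j}|\,dt$ as $\e\to0$, for any choice of weak solutions. Decreasing $\e_j$ if necessary, we obtain (iii). \qed

\appendix
\section{Existence of weak solutions}

The following construction is standard; compare \cite{BL}. We include it because Theorem \ref{T3} requires a variable diffusivity and the sharp inequality \eqref{EDI}.

\begin{proposition}\label{ex}
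Let $f,g,\sfc$ be as in Theorem \ref{T3}, and let $\partial\Omega$ and $\A$ be smooth. Then \eqref{Pe} has a weak solution for all initial data of finite energy.
\end{proposition}
\begin{proof}
On pairs $(\rho,\phi)$, use the metric $\mathsf d^2=\alpha W_2^2+\e\|\cdot\|_{L^2}^2$, where $W_2$ is the Wasserstein distance. Sublevel sets of $\G_\e$ are bounded in $L^m\times H^1$, and they are compact for $\mathsf d$.

Suppose that $(\rho,\phi)$ minimizes $\G_\e+\mathsf d^2(\cdot,(\rho^\circ,\phi^\circ))/(2s)$. Let $\mathcal T$ be the optimal map from $\rho$ to $\rho^\circ$, and put $\vv=(\mathrm{id}-\mathcal T)/s$ and $\dot\phi=(\phi-\phi^\circ)/s$. Varying $\phi$ gives the second equation of \eqref{Pe} and its boundary condition, with $\dot\phi$ in place of $\partial_t\phi$. Transporting $\rho$ along tangential fields gives \eqref{flux}. The dissipation $\int\alpha\rho|\vv|^2+\e\dot\phi^2$ equals $\mathsf d^2/s^2$.

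Consider the minimizing movement scheme, with its piecewise constant interpolant and De Giorgi's variational interpolant. By \cite[Section 3.2]{AGS}, \eqref{EDI} holds at the grid points with the average of the dissipations of the two interpolants. As the step tends to zero along a subsequence, both interpolants converge uniformly in $\mathsf d$ to the same curve.

For both, the Euler-Lagrange equations bound $\phi$ in $L^2(0,T;H^2)$ and $\rho^m$ in $L^2(0,T;W^{1,1})$. The compact embedding $W^{1,1}\subset L^1$ and the convergence in $W_2$ imply that $t\mapsto\rho^m(t)\in L^1$ converges in measure. Since it is bounded, $\rho$ converges in $L^m((0,T)\times\Omega)$. We can thus pass to the limit in both Euler-Lagrange equations.

It follows that the two fluxes $\rho\vv$ have the same weak limit, and so do the two functions $\dot\phi$. The piecewise constant interpolant identifies these limits as the flux in the continuity equation and as $\partial_t\phi$. Lower semicontinuity then gives \eqref{EDI}.
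\end{proof}

\end{document}
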